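\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\lk}{lk}

\title{Ten cusps per full twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baader and Ishikawa on the topological cobordism distance from torus links to large connected sums of trefoils. The main point is that, next to one fixed auxiliary braid, a full twist on six strands can be exchanged for ten trefoils, and the auxiliary braid survives the exchange.
\end{abstract}

\maketitle

\section{Introduction}

How close is a torus link $T(m,n)$ to the connected sum $3_1^N$ of $N$ positive trefoils? Baader and Ishikawa~\cite{BI} raised this question as a topological counterpart of the problem of counting cusps on plane curves, and answered it for large~$N$. The purpose of this note is to give a simpler proof of their result.

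Closeness is measured by the cobordism distance $d_\chi(L,L')$. This is the minimum of $-\chi$ over all oriented locally flat cobordisms in $S^3 \times [0,1]$ from $L$ to $L'$ whose components all meet both ends. It satisfies the triangle inequality, and an oriented saddle move, such as the insertion or deletion of a letter in a braid word, costs at most one. For knots, $d_\chi(K,K')=2g_4(K \# -K')$, where $g_4$ is the topological $4$-genus and $-K'$ is the reversed mirror image of~$K'$. Let $\sigma_6$ be the limit of the Levine-Tristram signatures $\sigma_{e^{2\pi i\theta}}$ as $\theta$ decreases to~$\frac16$, with the sign convention $\sigma_6(3_1^N)=2N$.

\begin{theorem}[Baader-Ishikawa]
\label{main}
There are constants $A,B,C>0$ such that all positive integers $m,n,N$ with $N \geq \frac{7}{24}mn$ satisfy
$$|d_\chi(T(m,n),3_1^N)+\sigma_6(T(m,n))-\sigma_6(3_1^N)| \leq Am+Bn+C.$$
\end{theorem}

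As in~\cite{BI}, we use two standard facts about signatures:
\begin{gather}
|\sigma_6(L)-\sigma_6(L')| \leq d_\chi(L,L'), \label{lower} \\
\sigma_6(T(m,n))=\tfrac{5}{18}mn+O(m+n). \label{value}
\end{gather}
The first holds for every $\sigma_\omega$ with $\omega$ transcendental (\cite{P}; Theorem~1.2 in~\cite{CNT}), hence in the limit. The second comes from the signature formula for torus links (Propositions~5.1 and~5.2 in~\cite{GG}). The substance of Theorem~\ref{main} is therefore an upper bound on the distance. We will prove
\begin{equation}
\label{upper}
d_\chi(T(m,n),3_1^N) \leq 2N-\tfrac{5}{18}mn+14(m+n) \quad \text{for } N \geq \tfrac{7}{24}mn.
\end{equation}

The application given in~\cite{BI} concerns clover invariants, that is, additive link invariants $\rho$ with $\rho(3_1)=2$ which are $1$-Lipschitz with respect to~$d_\chi$.

\begin{corollary}[Baader-Ishikawa]
\label{clover}
Every clover invariant $\rho$ satisfies, for all $m,n \geq 1$,
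$$\rho(T(m,n)) \geq \tfrac{5}{18}mn-14(m+n).$$
\end{corollary}

We keep the general plan of~\cite{BI}: regard the torus link as a $6$-cable, convert its framing into trefoils, and pay for the companion knot with further trefoils. The difficult part of~\cite{BI} is the conversion of the framing. It involves the braid words for $3$-strand torus links found in~\cite{BBL}, which depend on a parity, a $4$-braid identity established by a pictorial isotopy, and a concordance that disposes of a long amphichiral remainder. In Section~2, we replace all of this by one short computation, which removes a single full twist and can simply be repeated. It needs only saddle moves inside a solid torus, so it applies directly to any cable. The companion knot is handled in~\cite{BI} by McCoy's twisting theorem~\cite{MC}. In Section~3, we instead write down a subgroup to which Freedman's disc theorem applies, and conclude the proof of Theorem~\ref{main}. Section~4 contains the deduction of Corollary~\ref{clover}.

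\section{Full twists on $6$ strands}

Let $a,b,c,d,e$ be the standard generators of the braid group $B_6$, and let $\Delta$ be the positive half twist. Recall that $\Delta^2$ is central, and that conjugation by $\Delta$ reverses the list $a,b,c,d,e$. For a knot $K$ and $\beta \in B_6$, let $K(\beta)$ be the link obtained by closing up $\beta$ in a $0$-framed tubular neighbourhood of~$K$. It depends only on $K$ and the conjugacy class of~$\beta$. The link $K(abcde)$ is a knot, the $(6,1)$-cable of~$K$.

\begin{proposition}
\label{framing}
For every knot $K$ and every integer $w \geq 0$:
$$d_\chi\big(K(\Delta^{2w}),\,K(abcde) \# 3_1^{10w}\big) \leq 10w+25.$$
\end{proposition}

We start with the algebra. By a \emph{cusp} we mean a conjugate of the cube of a standard generator. We write $\sim$ for conjugacy in $B_6$, and
$$\beta \xrightarrow{\;j\;} \gamma \qquad \text{if } \beta \sim z_1 \cdots z_j \gamma \text{ for some cusps } z_1,\dots,z_j.$$
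Since the set of cusps is invariant under conjugation, arrows can be composed, and their labels add up. Both ends of an arrow may be multiplied by a central element. Deleting the cube of a generator $s$ from a braid word is an arrow with label~$1$, because $us^3v=(us^3u^{-1})uv$.

\begin{lemma}
\label{key}
Let $x=bcaba$, $y=dcede$ and $\alpha=y^{-1}x$. Then
$$\Delta^2\alpha \xrightarrow{\;10\;} \alpha.$$
\end{lemma}

Up to framing, $x$ and $y$ are the $2$-cabled generators of $B_3$ used in~\cite{BI}, and the passage from $x^5y$ to $x^{-1}y$ below is modelled on~\cite{BI,BR}. What shortens the argument is that we end up with the same braid~$\alpha$ that we started with.

\begin{proof}[Proof of Lemma~\ref{key}]
The braid relations give
$$x \sim ababc=a^2bca \sim a^3bc \qquad \text{and} \qquad (bc)^2=b^2cb \sim b^3c.$$
Deleting the visible cubes, we find that $x^6$ is a product of ten cusps:
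$$x^6 \sim (a^3bc)^6 \xrightarrow{\;6\;} (bc)^6 \sim (b^3c)^3 \xrightarrow{\;3\;} c^3 \xrightarrow{\;1\;} 1.$$

Next, the three factors of the positive braid $xyx$ rearrange the strands as follows:
$$123456 \mapsto 431256 \mapsto 435621 \mapsto 654321.$$
As there are only $15$ crossings, any two strands cross exactly once. Hence $xyx=\Delta$. Conjugation by $\Delta$ exchanges $x$ and $y$, so that also $yxy=\Delta$, and $x^{-1}y \sim \alpha$. We conclude that
\begin{align*}
\Delta^2\alpha &=(xyx)(yxy)y^{-1}x=x(yxy)x^2=x^2yx^3 \\
&\sim x^6 \cdot x^{-1}y \xrightarrow{\;10\;} x^{-1}y \sim \alpha. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{framing}]
A cube in a braid word can be traded for a trefoil summand by one saddle move, as observed in~\cite{BR}. Indeed, draw the three crossings vertically, and attach a band along their right side, from the lower right end to the upper right end. This closes up the right side of the three crossings, and leaves two parallel strands with a small positive trefoil tied into the left one. That trefoil can be slid along its component, out of the way of all later moves.

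Since $\alpha$ has ten letters, ten saddle moves turn $K(\Delta^{2w})$ into $K(\Delta^{2w}\alpha)$. Applying Lemma~\ref{key} $w$ times gives
$$\Delta^{2w}\alpha \xrightarrow{\;10\;} \Delta^{2w-2}\alpha \xrightarrow{\;10\;} \cdots \xrightarrow{\;10\;} \alpha.$$
Thus $10w$ further saddle moves lead to the link $K(\alpha)$ with $10w$ trefoils tied into its components. Finally, we delete the ten letters of $\alpha$ and insert the five letters $abcde$. All the trefoils now lie on one component, so the result is $K(abcde) \# 3_1^{10w}$.
\end{proof}

\section{Untwisting the companion}

We use Freedman's disc theorem~\cite{F} in the following form (Proposition~3 in~\cite{BFLL}). Let $\Sigma$ be a Seifert surface of a knot, and let $V \subset H_1(\Sigma;\mathbb{Z})$ be a subgroup of rank~$2g$. Suppose that the Seifert form restricted to $V$ has Alexander polynomial one, i.e.\ its matrix $M$ satisfies $\det(XM-M^T)=\pm X^j$ for some~$j$. Then
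\begin{equation}
\label{freedman}
g_4(\partial\Sigma) \leq \operatorname{genus}(\Sigma)-g.
\end{equation}

The next lemma is a special case of McCoy's results on null-homologous twists~\cite{MC}, as applied in~\cite{BI}; see also~\cite{FMP}. This case has a direct proof.

\begin{lemma}
\label{companion}
If a knot $K$ can be unknotted by changing at most $t$ positive crossings of a diagram, then
$$d_\chi(K(abcde),3_1^t) \leq 2t.$$
\end{lemma}

\begin{proof}
At each of the $r \leq t$ crossings to be changed, choose a small disc which $K$ pierces twice, in opposite directions, so that a right-handed full twist along the disc effects the crossing change. Let $C_1,\dots,C_r$ be the boundaries of these discs, and put $\lambda_i(u)=\lk(u,C_i)$. The $r$ twists define a homeomorphism $\tau$ of the exterior of $C_1 \cup \dots \cup C_r$, which changes linking numbers by the usual rule
\begin{equation}
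\label{linking}
\lk(\tau u,\tau v)=\lk(u,v)+\sum_{i=1}^r \lambda_i(u)\lambda_i(v).
\end{equation}
Place $J=K(abcde)$ in a thin tube around~$K$. Since $\lambda_i(K)=0$, the map $\tau$ preserves the $0$-framing of this tube. Therefore $\tau(J)$ is the $(6,1)$-cable of the trivial knot, which is trivial.

Since $\lambda_i(J)=0$, the knot $J$ has a Seifert surface $F$ disjoint from all the~$C_i$: intersection points can be removed in pairs by adding tubes along~$C_i$. Let $g$ be the genus of $F$, and $S(u,v)=\lk(u,v^+)$ its Seifert form. By~\eqref{linking}, the Seifert form of $\tau(F)$ is
$$S_0(u,v)=S(u,v)+\sum_{i=1}^r \lambda_i(u)\lambda_i(v).$$
It has Alexander polynomial one, as $\tau(F)$ bounds the trivial knot.

Now let $\Sigma$ be the boundary connected sum of $F$ with $t$ copies of the genus one Seifert surface of the negative trefoil. The $i$-th copy contains a negative Hopf band, whose core $h_i$ satisfies $\lk(h_i,h_i^+)=+1$. The Seifert form of $\Sigma$ is the orthogonal sum of those of its summands. Its restriction to the subgroup
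$$V=\Big\{u+\sum_{i=1}^r \lambda_i(u)h_i \;:\; u \in H_1(F;\mathbb{Z})\Big\}$$
of rank $2g$ is therefore exactly~$S_0$. Since $\Sigma$ has genus $g+t$, inequality~\eqref{freedman} yields $g_4(J \# -3_1^t) \leq t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first prove~\eqref{upper}. By symmetry, assume $m \leq n$. If $m \leq 5$, then smoothing at most $4n$ crossings turns $T(m,n)$ into the trivial knot. In this case $d_\chi(T(m,n),3_1^N) \leq 2N+4n$, which implies~\eqref{upper}.

For $m \geq 6$, put $k=\lfloor m/6 \rfloor$ and $l=\lfloor n/6 \rfloor$. The standard $k$-braid diagram of $T(k,l)$ has $(k-1)l$ crossings. Append at most $k-1$ positive generators, each merging two components, to obtain a positive diagram $D$ of a knot~$K$. As $k \leq l$, the number $w$ of crossings of $D$ satisfies
\begin{equation}
\label{writhe}
(m-11)(n-5) \leq 36(k-1)l \leq 36w \leq 36kl \leq mn.
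\end{equation}
The diagram $D$ has writhe $w$, so its blackboard $6$-parallel is $K(\Delta^{2w})$. This link is close to $T(m,n)$. Indeed, at most $5m+5n$ saddle moves lead from $T(m,n)$ to $T(6k,6l)$, reducing one parameter at a time. The latter link is the blackboard $6$-parallel of the standard diagram of $T(k,l)$, with $l$ full twists on six strands added. Deleting these twists takes $30l \leq 5n$ saddle moves, and inserting the parallels of the appended generators takes at most $36(k-1) \leq 6m-36$. Hence
$$d_\chi(T(m,n),K(\Delta^{2w})) \leq 11m+10n-36.$$

The knot $K$ can be unknotted by changing at most $w/2$ crossings of~$D$, because the two sets of crossing changes that make $D$ ascending and descending are complementary. By~\eqref{writhe}, the hypothesis $N \geq \frac{7}{24}mn$ gives $N \geq \frac{21}{2}w$. Lemma~\ref{companion} thus applies with $t=N-10w \geq w/2$. Together with Proposition~\ref{framing}, it shows
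\begin{align*}
d_\chi(K(\Delta^{2w}),3_1^N) &\leq 10w+25+d_\chi\big(K(abcde) \# 3_1^{10w},\,3_1^t \# 3_1^{10w}\big) \\
&\leq 10w+25+2t \\
&=2N-10w+25.
\end{align*}
Finally, $10w \geq \frac{5}{18}mn-2m-4n$ by~\eqref{writhe}. Adding the two distance estimates proves~\eqref{upper}.

From~\eqref{lower} and~\eqref{upper}, we obtain
\begin{align*}
0 &\leq d_\chi(T(m,n),3_1^N)+\sigma_6(T(m,n))-\sigma_6(3_1^N) \\
&\leq \sigma_6(T(m,n))-\tfrac{5}{18}mn+14(m+n).
\end{align*}
The last expression does not depend on $N$, and is $O(m+n)$ by~\eqref{value}.
\end{proof}

\section{The bound on clover invariants}

Let $\rho$ be a clover invariant, and choose any integer $N \geq \frac{7}{24}mn$. Additivity gives $\rho(3_1^N)=2N$. By the Lipschitz property and~\eqref{upper},
$$\rho(T(m,n)) \geq 2N-d_\chi(T(m,n),3_1^N) \geq \tfrac{5}{18}mn-14(m+n).$$
This is Corollary~\ref{clover}.

\end{document}
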